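\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\pf}{\mathsf{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\title{Voros Coefficients and the Topological Recursion\\
for Hypergeometric Systems\\ with Spectral Curves of Arbitrary Genus}
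\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Fuchsian systems which are linear in their parameters and have
contiguity relations. Assuming that all turning points are simple, we prove
that the free energy of the spectral curve, computed by the topological
recursion with its theta function corrections, is a potential for the Voros
coefficients and is a finite integer combination of Bernoulli terms.
The rank, the number of accessory parameters and the genus are arbitrary.
For a system in several variables restricted to a rational curve, the free
energy depends only on intersection numbers of that curve. We evaluate it for
the Appell--Lauricella and the Aomoto--Gelfand systems.
\end{abstract}

\tableofcontents

\section{Introduction}

Two formal series are attached to a linear differential equation with a small
parameter $\hbar$.
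\begin{itemize}
\item The \emph{free energy} $F$ is computed from the classical limit of the
equation, the spectral curve, by the topological recursion \cite{EO}.
\item The \emph{Voros coefficient} $V=\sum_{m\ge1}\hbar^m\int_\gamma S_m\,dx$
is computed from the logarithmic derivative $\sum_m\hbar^mS_m$ of a WKB
solution, along a path $\gamma$ between singular points.
\end{itemize}
For the Gauss equation and its confluent forms, Iwaki, Koike and Takei
\cite{IKT1,IKT2} proved that $V$ is a finite difference of $F$. With the help
of contiguity relations they deduced
\begin{equation}\label{eq:IKT}
F_g=\frac{B_{2g}}{2g(2g-2)}\sum_a\frac{\Omega_a}{h_a^{2g-2}}\qquad(g\ge2),
\end{equation}
where the $h_a$ are finitely many linear forms in the exponents and
$\Omega_a\in\Z$. They ended \cite{IKT2} with two problems. The first is to treat
hypergeometric equations of higher order or in several variables. The second is
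to treat spectral curves of higher genus, where they did not expect a direct
analogue.

Formula \eqref{eq:IKT} has since been extended to two degenerate Garnier-type
equations \cite{YT} and to the curves of \cite{BCU} (see \cite{Ho}), and the
$\Omega_a$ have been interpreted as BPS indices \cite{IK}. Voros coefficients
of generalized hypergeometric equations were computed in \cite{AU}. All these
spectral curves have genus $0$. In positive genus the recursion has to be
corrected by theta functions \cite{EM,BE1}. The resulting wave functions are
now well studied \cite{Iw,EGMO,GZ,HS}, but these works do not evaluate the free
energy, and we know of no formula like \eqref{eq:IKT} for curves of unbounded
genus. So one may ask:
\begin{quote}
Do the Bernoulli numbers in \eqref{eq:IKT} come from the genus being $0$,
or from the contiguity relations alone?
\end{quote}

We show that the contiguity relations suffice. For any Fuchsian system which is
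linear in its parameters, has contiguity relations, and has an irreducible
spectral curve with only simple turning points, the theta-corrected free energy
is a finite sum of Bernoulli terms (Theorem \ref{thm:main}). This answers both
problems of \cite{IKT2} for such systems.

Here is the result for the Appell--Lauricella system $F_D$. Its solutions are
integrals of $\prod_{i=1}^n(t-t_i)^{\lambda_i/\hbar}$ with $\sum\lambda_i=0$,
and it lives on the moduli space $\Mbar_{0,n}$. Let
$\iota:\PP^1\to\Mbar_{0,n}$, $x\mapsto(t_1(x),\dots,t_n(x))$, be \emph{any}
non-constant map whose image is not contained in the boundary. Normalizing
$t_n=\infty$, the spectral curve of the pulled-back system is
\begin{equation}\label{eq:Lcurve}
\Sigma:\ \sum_{i<n}\frac{\lambda_i}{t-t_i(x)}=0,\qquad
y\,dx=\sum_{i<n}\lambda_i\,d\log(t-t_i(x)).
\end{equation}
Let $d_i$ be the degree along $\iota$ of the $i$-th cotangent line bundle. Let
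$d_I$ be the degree of the boundary divisor of an unordered partition
$I\sqcup I^c$, and put $\lambda_I=\sum_{i\in I}\lambda_i$.

\begin{thm}[Theorem \ref{thm:main} (v)]\label{thm:intro}
For generic $\lambda$, the curve \eqref{eq:Lcurve} has genus
$\sum_id_i-\sum_Id_I-n+3$, and its free energy (Definitions \ref{def:F} and
\ref{def:char}) is
\[
F=\sum_{g\ge2}\hbar^{2g-2}\frac{B_{2g}}{2g(2g-2)}
\left(\sum_{i=1}^n\frac{d_i}{\lambda_i^{2g-2}}
-\sum_{I}\frac{d_I}{\lambda_I^{2g-2}}\right).
\]
\end{thm}

Thus the recursion computes the degree of a tautological divisor class on
$\Mbar_{0,n}$. For $n=4$ and $\iota$ of degree one, this is the seven-term
formula of \cite{IKT2} for the Gauss curve. Other cases are listed in
Table \ref{table}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{lcc}\hline
System & Genus & $\sum_a\Omega_ah_a^{\,e}$ \quad($e=2-2g$)\\\hline\hline
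Gauss & $0$ &
$\sum_{i=1}^4\lambda_i^e-\sum_{j=2}^4(\lambda_1+\lambda_j)^e$\\\hline
Pull-back of Gauss of degree $d$ & $d-1$ & $d$ times the above\\\hline
$F_D$, generic linear $t_i(x)$ & $\binom{n-3}{2}$ &
$(n-3)\sum_{i<n}\lambda_i^e+\lambda_n^e
-\sum_{i<j<n}(\lambda_i+\lambda_j)^e$\\\hline
Aomoto--Gelfand (\S\ref{sec:AG}) & &
$(k+1)\bigl\{\binom{n-2}{k}\sum_i\lambda_i^e
-\sum_{|J|=k+1}\lambda_J^e\bigr\}$\\\hline
\end{tabular}
\caption{The coefficient of $\hbar^{2g-2}$ in $F$ is $B_{2g}/(2g(2g-2))$ times
the last column.}
\label{table}
\end{table}

The proof draws on several earlier ideas.
\begin{itemize}
\item Borot and Eynard \cite{BE2} observed that the theta corrections form an
ordinary power series when the periods of the curve are quantized.
\item The comparison of wave functions in Theorem \ref{thm:main} (i) rests on
the determinantal identity of \cite{ABDKS}. It follows the strategy of
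\cite{BE1,EGMO}, and a similar comparison is made in \cite{HS}.
\item The use of contiguity relations for Voros coefficients is due to
\cite{Ta}. Gamma products for determinants of periods go back to \cite{Va,LS}.
\item Theorem \ref{thm:main} (ii) is a WKB counterpart of the formulas for the
monodromy dependence of isomonodromic tau functions \cite{ILP,BK}.
\end{itemize}

In \S\ref{sec:2} we recall the recursion, introduce our class of systems, and
check the assumptions in the examples. The main theorem is stated and proved
in \S\ref{sec:3}. Local lemmas are proved in Appendix \ref{app:A}, and the facts
on difference equations in Appendix \ref{app:B}. All series in $\hbar$ are
formal, and a series is called holomorphic or meromorphic if each of its
coefficients is.

\section{Topological recursion and periodic pencils}\label{sec:2}

\subsection{Preliminaries on the topological recursion}

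\subsubsection{Correlation functions}

Let $\Sigma$ be a compact connected Riemann surface of genus $\gen$ with a
symplectic basis $\mathcal A_a,\mathcal B_a$. Let $v=(v_a)$ be the normalized
holomorphic differentials, $\tau$ the period matrix and $\pf$ the prime form.
Let $x,y$ be meromorphic functions. Assume that each point of the ramification
set $\mathcal R$ of $x$ is a simple zero of $dx$ at which $dy$ is holomorphic and
nonzero. Denote the local involution by $z\mapsto\bar z$. Put
$W_{0,1}=\eta=y\,dx$ and $W_{0,2}=d_1d_2\log\pf$, and define
\begin{multline}\label{eq:TR}
W_{g,n+1}(z_0,I)=\sum_{q\in\mathcal R}\Res_{z=q}
\frac{\int_{\bar z}^zW_{0,2}(z_0,\cdot)}{2(\eta(z)-\eta(\bar z))}\\
\times\Bigl[W_{g-1,n+2}(z,\bar z,I)
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}
W_{g_1,|I_1|+1}(z,I_1)W_{g_2,|I_2|+1}(\bar z,I_2)\Bigr].
\end{multline}
Here $I=\{z_1,\dots,z_n\}$, and the prime excludes $W_{0,1}$. For $g\ge2$ put
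$W_{g,0}=F_g=(2-2g)^{-1}\sum_q\Res_q(\int\eta)\,W_{g,1}$. We use the following
properties \cite{EO,BEO}.
\begin{description}
\item[{\rm(T1)}] For $2g-2+n>0$, $W_{g,n}$ is symmetric, has poles only on
$\mathcal R$, has no residues and no $\mathcal A$-periods, and is homogeneous of
degree $2-2g-n$ in $\eta$.
\item[{\rm(T2)}] (Loop equations.) Near $q\in\mathcal R$, the sum
$W_{g,n+1}(z,I)+W_{g,n+1}(\bar z,I)$ is $dx$ times a holomorphic function
of $x$. The bracket in \eqref{eq:TR}, with the prime removed, is $dx^2$ times a
holomorphic function of $x$.
\item[{\rm(T3)}] (Variation formula.) Suppose that a variation at fixed $x$
satisfies $\delta\eta=\int_\gamma W_{0,2}$ for a chain $\gamma$ avoiding
$\mathcal R$. Then $\delta W_{g,n}=\int_\gamma W_{g,n+1}$ for $2g-2+n>0$, and
$2\pi i\,\delta\tau_{ab}=\oint_{\mathcal B_a}\oint_{\mathcal B_b}\int_\gamma W_{0,3}$.
\end{description}

\subsubsection{The free energy in positive genus}

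For a characteristic $(\epsilon,\epsilon')\in\C^{2\gen}$ let
\[
\theta(w)=\sum_{\mathbf n\in\Z^{\gen}+\epsilon}
\exp\bigl(\pi i\,\mathbf n\cdot\tau\mathbf n
+2\pi i\,\mathbf n\cdot(w+\epsilon')\bigr),
\]
and assume $\theta(0)\ne0$. Let
$\nabla=(2\pi i)^{-1}\sum_a\partial_{w_a}\oint_{\mathcal B_a}$, where the
integral acts on one argument of a multidifferential. For $n\ge0$ and a
$1$-chain $\Gamma$ put
\begin{gather*}
\cW_n=\sum_{\substack{g,l\ge0\\2g-2+n+l>0}}
\frac{\hbar^{2g-2+n+l}}{l!}\,\nabla^lW_{g,n+l},\\
Z[\Gamma]=\exp\Bigl(\sum_{n\ge0}\frac1{n!}\int_\Gamma\!\cdots\!\int_\Gamma\cW_n\Bigr)\,
\theta\Bigl(w+\int_\Gamma v\Bigr)\Big|_{w=0}.
\end{gather*}
The $\cW_n$ are commuting differential operators in $w$.

\begin{dfn}[\cite{EM,BE1}]\label{def:F}
The \emph{free energy} is
\[
F=\log\bigl(Z[0]/\theta(0)\bigr)=\sum_{m\ge1}\hbar^mF^{(m)}.
\]
\end{dfn}

For $\gen=0$ this is $\sum_{g\ge2}\hbar^{2g-2}F_g$. For a path $\Gamma$ from
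$z'$ to $z$ we also define
\begin{align}
K(z,z')&=\frac{e^{\int_\Gamma\eta/\hbar}}{\pf(z,z')}\,\frac{Z[\Gamma]}{Z[0]},\notag\\
\omega(z)&=\frac{\eta(z)}{\hbar}+\frac1{Z[0]}
\bigl(v(z)\cdot\partial_w+\cW_1(z)\bigr)e^{\cW_0}\theta(w)\Big|_{w=0}.
\label{eq:omega}
\end{align}
The leading term of $e^{-\int\eta/\hbar}K$ is the Szeg\H{o} kernel
$\theta(\int_{z'}^zv)/(\theta(0)\pf)$. It is a half-differential with constant
multipliers in $z$, and the inverse multipliers in $z'$. The whole series has the
same multipliers. For $\mathcal A_a$ this follows from (T1). Adding $\mathcal B_a$
to $\Gamma$ replaces $\partial_{w_a}$ by $\partial_{w_a}+2\pi i$, and the factor
$e^{-2\pi iw_a}$ in the quasi-periodicity of $\theta$ undoes this.

\begin{thm}[{\cite{ABDKS}}]\label{thm:Fay}
If $\Gamma_i$ is a path from $z_i'$ to $z_i$, then
\begin{multline}\label{eq:Fay}
K(z_1,z_1')K(z_2,z_2')-K(z_1,z_2')K(z_2,z_1')\\
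=\frac{\exp\bigl(\int_{\Gamma_1+\Gamma_2}\eta/\hbar
+\int_{\Gamma_1}\int_{\Gamma_2}W_{0,2}\bigr)}{\pf(z_1,z_1')\,\pf(z_2,z_2')}\,
\frac{Z[\Gamma_1+\Gamma_2]}{Z[0]}.
\end{multline}
\end{thm}

This is the $2\times2$ determinantal form of the KP integrability theorem of
\cite{ABDKS}. The identity is read for four points in a disc and then continued
analytically.

In \cite{ABDKS} the characteristic is half-integral and $w$ is arbitrary. The
case of a complex characteristic follows from that one. Indeed, a change of
characteristic shifts $w$ and multiplies $\theta$ by some $e^{2\pi ic\cdot w}$.
After clearing denominators and exponentials, each coefficient of \eqref{eq:Fay}
is a polynomial identity in $c$. By quasi-periodicity it holds for
$c\in\Z^{\gen}$, hence for all $c$.

\subsection{Periodic pencils and their spectral curves}

Let $\lambda=(\lambda_1,\dots,\lambda_r)$ and $s=\lambda/\hbar$. Let $e_j$ be
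the unit vectors, and put $\partial_j=\partial/\partial\lambda_j$ and
$\Delta_jX=X(\lambda+\hbar e_j)-X(\lambda)$. Shifts are defined by Taylor
expansion. Both shifts and derivatives are taken at fixed $x$. We consider
\begin{equation}\tag{$E$}\label{eq:E}
\hbar\frac{d\psi}{dx}=A(x,\lambda)\psi,\qquad
A=\sum_{p\in P}\frac{R_p(\lambda)}{x-p},\qquad\sum_pR_p=0,
\end{equation}
where $P\subset\C$ is a fixed finite set and the $N\times N$ matrices $R_p$ are
linear in $\lambda$.

\begin{dfn}[\cite{EV}]
The system \eqref{eq:E} is a \emph{periodic pencil} if it has contiguity
relations. That is, for each $j$ there is an invertible matrix $T_j(x,s)$, rational in
$x$ and $s$ and with poles in $x$ only on $P$, such that
\[
\partial_xT_j=A(x,s+e_j)\,T_j-T_j\,A(x,s).
\]
\end{dfn}

The next lemma is standard, and its proof is recalled in Appendix \ref{app:A}.
We state it in several variables. An \emph{eigen-covector} of a matrix $\bA$ of
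logarithmic $1$-forms with $\bA\wedge\bA=0$ is a joint eigenvalue of its
components, regarded as a logarithmic covector.

\begin{lem}\label{lem:proj}
Let $\bA$ be a matrix of closed logarithmic $1$-forms with $\bA\wedge\bA=0$.
Suppose that at some point a group of eigen-covectors is distinct from the
others, and let $\Pi_0$ be its spectral projector. Near that point there is a
unique holomorphic $\Pi=\Pi_0+\hbar\Pi_1+\cdots$ with $\Pi^2=\Pi$ and
$\hbar\,d\Pi=[\bA,\Pi]$.
\end{lem}

Let $\Sigma$ be the compact normalization of the curve $\det(y-A)=0$. Where
$y(z)$ is a simple eigenvalue, Lemma \ref{lem:proj} gives a rank one projector
$M(z)$. Its coefficients are meromorphic on $\Sigma$. We assume the following
for generic $\lambda$.
\begin{description}
\item[{\rm(A1)}] $\det(y-A)$ is irreducible. The ramification points of
$x:\Sigma\to\PP^1$ are simple and lie over $\C\setminus P$, and $dy\ne0$ at
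these points.
\item[{\rm(A2)}] There are no other turning points. Precisely, put
$\Pi_q=M(z)$ for $z$ near an unramified point $q$, and $\Pi_q=M(z)+M(\bar z)$
for $z$ near $q\in\mathcal R$. Then $\Pi_q$ is holomorphic at $x(q)$, for every
$q\in\Sigma$.
\end{description}
By Lemma \ref{lem:proj}, (A2) is a condition only where different branches of
the spectral curve cross. It holds there too if \eqref{eq:E} is pulled back from
a system in several variables whose eigen-covectors separate the branches.
From now on $\lambda$ varies in a small ball of generic values.

\subsubsection{WKB solutions}

Choose a generic constant column $c$ and row $c^*$. Put
$S=c^*AMc/(\hbar\,c^*Mc)=\sum_{m\ge-1}\hbar^mS_m$. Then
\[
\psi(z)=\exp\Bigl(\int^zS\,dx\Bigr)\frac{Mc}{c^*Mc}=e^{\phi/\hbar}u,\qquad
\phi=\int^z\eta,\quad u=u_0+\hbar u_1+\cdots,
\]
solves \eqref{eq:E}. We call $u$ the \emph{amplitude}. Each $S_m$ is meromorphic
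on $\Sigma$ and homogeneous of degree $-m$ in $\lambda$. The dual solution is the
row $\psi^*=e^{-\phi/\hbar}u^*$ with $\psi\psi^*=M$. Over a generic $x$, the
$\psi(z)$ and $\psi^*(z)$ on the $N$ sheets are dual bases. Any solution of the
form $e^{\phi(z)/\hbar}\times$(Laurent series in $\hbar$) is a multiple of
$\psi(z)$ by a factor independent of $z$.

For a point $\beta$ over $P$ put $\ell_\beta=\Res_\beta\eta$. By the residue
theorem, $\sum_\beta\ell_\beta=0$. The following lemma is proved in
Appendix \ref{app:A}.

\begin{lem}\label{lem:local}
{\rm(a)} At an unramified point, $u$ and $u^*$ are holomorphic. If $\beta$ lies
over $p\in P$, then $R_pu(\beta)=\ell_\beta u(\beta)$.

{\rm(b)} At $q\in\mathcal R$, put $\zeta=(x-x(q))^{1/2}$. Then $\zeta^{1/2}u_0$
and $\zeta^{1/2}u_0^*$ are holomorphic in $\zeta$.
\end{lem}

The contiguity relations force the Voros coefficients of all closed cycles to
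vanish.

\begin{lem}\label{lem:closed}
Let \eqref{eq:E} be a periodic pencil. Along any closed path on $\Sigma$
avoiding the poles of $S$, the form $(2\pi i)^{-1}\oint\eta$ is linear in
$\lambda$ with integer coefficients. The amplitude $u$ is multiplied by a
constant which depends neither on $\lambda$ nor on $\hbar$.
\end{lem}

\begin{proof}
Both $\psi(\lambda+\hbar e_j)$ and $T_j\psi(\lambda)$ solve the shifted system,
and both are $e^{\phi/\hbar}$ times a Laurent series. Hence
\begin{equation}\label{eq:contig}
\psi(z;\lambda+\hbar e_j)=\kappa_j(\lambda,\hbar)\,T_j\,\psi(z;\lambda),
\end{equation}
and this persists under analytic continuation in $z$. Since $T_j$ is
single-valued, $X=\oint S\,dx=\sum\hbar^mX_m$ satisfies
$\Delta_jX\in2\pi i\Z$. The term of order $\hbar^0$ gives
$\partial_jX_{-1}\in2\pi i\Z$. By Lemma \ref{lem:const}, $X_m$ is constant for
$m\ge0$. By homogeneity, $X_{-1}$ is linear and $X_m=0$ for $m\ge1$.
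\end{proof}

In particular the $\ell_\beta$ are linear forms with integer coefficients.
The differential $\partial_j\eta$ has at most simple poles, all lying over $P$.
(At $q\in\mathcal R$ the function $\partial_j\phi$ is holomorphic, because
$d\phi$ vanishes there.) So $f_j=e^{\partial_j\phi}$ is a meromorphic function
on $\Sigma$, with divisor $\sum_\beta(\partial_j\ell_\beta)[\beta]$. Let
$\gamma_j$ be the preimage under $f_j$ of a generic path from $\infty$ to $0$,
and let $\gamma_j=0$ if $f_j$ is constant. The traces under $f_j$ of $v$ and of
$W_{0,2}(z,\cdot)$ are $0$ and $df_j(z)\,df/(f_j(z)-f)^2$. Therefore
\begin{equation}\label{eq:gamma}
\partial\gamma_j=\sum_\beta(\partial_j\ell_\beta)[\beta],\qquad
\int_{\gamma_j}v=0,\qquad
\int_{\gamma_j}W_{0,2}=d\log f_j=\partial_j\eta .
\end{equation}

\subsubsection{The characteristic}

By Lemmas \ref{lem:local} and \ref{lem:closed}, the components of
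$u_0\sqrt{dx}$ are meromorphic sections of a spin bundle twisted by a flat line
bundle on $\Sigma$. Call this twisted bundle $\mathcal L$.

\begin{dfn}\label{def:char}
The \emph{free energy of} \eqref{eq:E} is the free energy of $(\Sigma,x,y)$ for
the characteristic whose Szeg\H{o} kernel has, in its first variable, the
multipliers of $u_0\sqrt{dx}$.
\end{dfn}

This characteristic does not depend on $\lambda$, by Lemma \ref{lem:closed}.

We must check that $\theta(0)\ne0$. By Riemann's theorem this means that
$\mathcal L$ has no holomorphic section. If $\varsigma$ is such a section,
consider the row
\[
\sum_{x(z)=x}\frac{\varsigma(z)}{\sqrt{dx}}\,u_0^*(z).
\]
It is rational in $x$ and vanishes at $\infty$. At a branch point it is
$O(\zeta^{-1})$ and even in $\zeta$, so it has no poles. Hence it is zero. Since
the $u_0^*(z)$ form a basis, $\varsigma=0$.

\subsection{Examples}

\subsubsection{Euler integrals}\label{sec:Euler}

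Let $l_i(t)=\sum_{b=0}^ka_{bi}t_b$ ($1\le i\le n$) be linear forms on $\PP^k$.
Let $[J]$, for $|J|=k+1$, be the maximal minors of the matrix $a$. Assume
$\sum\lambda_i=0$, and take $\lambda_1,\dots,\lambda_{n-1}$ as parameters. Put
$\Phi=\prod l_i^{\lambda_i/\hbar}$, $\alpha_i=d\log(l_i/l_n)$ and
\[
\psi_I=\int\Phi\bigwedge_{i\in I}\lambda_i\alpha_i
\qquad(I\subset\{1,\dots,n-1\},\ |I|=k).
\]
These integrals satisfy the constant relations $\sum_j\pm\psi_{I'\cup j}=0$
($|I'|=k-1$), which define a space of dimension $N=\binom{n-2}{k}$. On this space
they satisfy Aomoto's system \cite[Ch.~3]{AK}
\[
\hbar\,d\psi=\bA\psi,\qquad \bA=\sum_JR_J(\lambda)\,d\log[J].
\]
In this normalization the $R_J$ are linear in $\lambda$. One sees this from
$\hbar\,d\Phi=\Phi\sum\lambda_j\alpha_j$ and the identity
$\bigwedge_{i\in J}\bigl(\alpha_i-d\log([J]/[J\cup n\setminus i])\bigr)=0$ for
$n\notin J$. The monodromy depends only on the $e^{2\pi is_j}$, so contiguity
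relations exist \cite[\S4.1]{EV}.

The sheets of the spectral cover are the critical points $t$ of $\Phi$. The WKB
solution is the formal saddle point expansion, with the factor
$(2\pi\hbar)^{k/2}$ omitted. We record three facts.
\begin{description}
\item[{\rm(E1)}] The eigen-covector at $t$ is the matrix
$(\lambda_it_b/l_i(t))_{b,i}$. As a function of $t\in\PP^k$, this is an injective
immersion. So (A2) holds wherever no minor vanishes.
\item[{\rm(E2)}] By Liouville's formula, the determinant of the amplitudes on the
$N$ sheets is locally independent of $a$, and its leading term is nonzero. So
(A2) also holds over any unramified fibre on which all amplitudes are holomorphic.
\item[{\rm(E3)}] If $n=k+2$, then $N=1$, and the integral is a constant times
$\hbar^k\prod_{i<n}\Gamma(1+s_i)/\Gamma(1-s_n)$. By Stirling's formula,
$u=u_0\exp\sum_{i=1}^n\mu(\lambda_i)$, where $\mu$ is the odd function
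\begin{equation}\label{eq:mu}
\mu(h)=\sum_{g\ge1}\frac{B_{2g}}{2g(2g-1)}\Bigl(\frac\hbar h\Bigr)^{2g-1}.
\end{equation}
Laplace's method proves this for $\lambda_1,\dots,\lambda_{n-1}>0$. It holds in
general because the coefficients of $u/u_0$ are rational in $\lambda$.
\end{description}

\subsubsection{Appell--Lauricella curves}\label{sec:L}

Let $k=1$, and let $\iota$ be as in Theorem \ref{thm:intro}. Normalize $t_1=0$
and $t_n=\infty$. Let $P$ be the set of zeros and poles of the $t_i-t_j$
($i<j<n$), and choose the coordinate $x$ so that $\infty\notin P$. We check (A1)
and (A2).

\smallskip
\emph{General fibres.} Put $Q=\sum\lambda_i/(t-t_i)$. Then
$y=-\sum\lambda_it_i'/(t-t_i)$ and $\partial_ty=\partial_xQ$. Outside a finite
set $P'\supset P\cup\{\infty\}$, the vectors $(1)_i$, $(t_i)_i$, $(t_i')_i$ in
$\C^{n-1}$ are linearly independent, because $\iota$ is not constant. For
$x\notin P'$, each of
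\[
Q=\partial_tQ=\partial_t^2Q=0,\qquad Q=\partial_tQ=\partial_xQ=0,\qquad
Q(t)=Q(\tilde t)=y(t)-y(\tilde t)=0
\]
consists of three independent linear conditions on $\lambda$. The first two
depend on two parameters $(x,t)$. The third, for a fixed $x$, depends on two
parameters $t\ne\tilde t$. So a generic $\lambda$ satisfies none of them.

Thus over the complement of $P'$ the curve is smooth and simply ramified, with
$dy\ne0$ on $\mathcal R$, and $y$ separates the sheets over a generic $x$. The map
$(x,t)\mapsto[1/(t-t_i)]_i\in\PP^{n-2}$ has rank two, so $\Sigma$ is irreducible
by Bertini's theorem.

\smallskip
\emph{Special fibres.} Let $p\in P'$, and let $Y$ be a component of the stable
curve $\iota(p)$. It has a coordinate $\hat t$ given by
$t=t_{i_0}(x)+(x-p)^{o_Y}\hat t$, for some $i_0$ and some $o_Y\in\Z$. (If
$p=\infty$, then $o_Y=0$.) Give each special point of $Y$ a weight, namely the
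sum of the $\lambda_i$ over the marked points lying at it or beyond it.

The form $Q\,dt$ restricts to $Y$ with these weights as residues. For generic
$\lambda$ its zeros on $Y$ are simple and avoid the special points. Over all $Y$
there are $n-2$ such zeros. So $\Sigma$ is unramified over $p$.

In the coordinate $\hat t$, the function $\Phi$ is $(x-p)^{\ell_Y/\hbar}$ times
powers of functions which are holomorphic and nonzero near these zeros. Here
\begin{equation}\label{eq:ellY}
\ell_Y=\sum_{j<n}\lambda_j\min\{o_Y,\ \ord_p(t_{i_0}-t_j)\}.
\end{equation}
So at a point $\beta\in\Sigma\cap Y$ we have $\ell_\beta=\ell_Y$, and $u$ is
holomorphic. The value $u(\beta)$ is the image, under a linear map independent of
$\hbar$, of the amplitude of the weighted configuration on $Y$. Now (A1) holds,
and (A2) follows from (E1) and (E2).

\smallskip
\emph{The genus.} In the family of stable curves over $\PP^1$, the curve $\Sigma$
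is the zero set of a section of the logarithmic dualizing sheaf $\omega_{\log}$.
It avoids the nodes and the marked points. The set $\mathcal R$ is cut out on
$\Sigma$ by a section of $\omega_{\log}^{2}$. Hence
$|\mathcal R|=2\,\omega_{\log}\cdot\omega_{\log}=2(\sum d_i-\sum d_I)$, by the
standard expression for the class $\kappa_1$ on $\Mbar_{0,n}$. The
Riemann--Hurwitz formula gives the genus stated in Theorem \ref{thm:intro}.

\subsubsection{Aomoto--Gelfand curves}\label{sec:AG}

Let $1\le k\le n-3$. Restrict the system of \S\ref{sec:Euler} to a generic line
$a=a^0+xa^1$ in the space of matrices.

Let $\Lambda$ be the variety of pairs $(a,t)$ with $t$ a critical point. It is a
homogeneous fibre bundle over $\PP^k$. Over $t=(1:0:\dots:0)$, the columns of $a$
are nonzero multiples of $(1,b_i)$, with $b_i\in\C^k$ and $\sum\lambda_ib_i=0$.
So $\Lambda$ is smooth and irreducible.

The ramification divisor of $(a,t)\mapsto a$ is given by the Hessian
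$\det(\sum\lambda_ib_ib_i^{\mathsf T})$. This is the Gram determinant of $k$
vectors in a quadratic space of rank $n-2>k$. It is reduced, because the Gram
map is a submersion outside codimension two and the determinant of a symmetric
matrix is reduced.

By Bertini's theorem, $\Sigma$ is irreducible, and it is smooth and simply
ramified away from the zeros of the minors. Since $a^1$ is generic, (E1) shows
that $y$ separates the sheets and that $dy\ne0$ on $\mathcal R$.

Each $[J]$ has $k+1$ simple zeros, and no other minor vanishes at them. At such a
zero $p$, the hyperplanes indexed by $J$ pass through one point. Blow up this
point in the family. The exceptional $\PP^k$ carries $k+2$ hyperplanes, with
weights $\lambda_j$ ($j\in J$) and $-\lambda_J$, and one nondegenerate critical
point $\beta_p$. The degenerate arrangement has $N-1$ critical points, which are
nondegenerate for generic $\lambda$ \cite{OT}.

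So the fibre over $p$ is unramified, all amplitudes are holomorphic on it, and
(A1) and (A2) hold. We have $\ell_{\beta_p}=\lambda_J$, and $\ell_\beta=0$ at the
other points over $p$.

\section{Free energies and Voros coefficients of periodic pencils}\label{sec:3}

\subsection{Definition of Voros coefficients}

An exponent of \eqref{eq:E} may be repeated, so we take determinants. Fix
$p\in P$ and an eigenvalue $\ell$ of $R_p$. Let $\beta_1,\dots,\beta_d$ be the
points over $p$ with $\ell_{\beta_i}=\ell$. By Lemma \ref{lem:local}, the
$u(\beta_i)$ form a basis of $\ker(R_p-\ell)[[\hbar]]$. Define
$V_{p,\ell}\in\hbar\,\C[[\hbar]]$ by
\[
u(\beta_1)\wedge\dots\wedge u(\beta_d)
=e^{V_{p,\ell}}\,u_0(\beta_1)\wedge\dots\wedge u_0(\beta_d).
\]

\begin{dfn}
The \emph{Voros coefficient for} $\gamma_j$ is
\[
V^{(j)}=\sum_{p,\ell}(\partial_j\ell)\,V_{p,\ell}=\sum_{m\ge1}\hbar^mV^{(j)}_m .
\]
We put $\cV=\sum_jV^{(j)}d\lambda_j=\sum_{p,\ell}V_{p,\ell}\,d\ell$.
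\end{dfn}

Since $\sum_\beta\ell_\beta=0$, the series $V^{(j)}$ does not depend on the
normalization of $\psi$. The coefficient $V^{(j)}_m$ is homogeneous of degree
$-m$. If the exponents at each $p$ are distinct, then
$V^{(j)}=\sum_{m\ge1}\hbar^m\int_{\gamma_j}S_m\,dx$, which is the usual definition.

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let \eqref{eq:E} be a periodic pencil satisfying {\rm(A1)} and {\rm(A2)}.
\begin{itemize}
\item[{\rm(i)}] The topological recursion reproduces the WKB solutions of
\eqref{eq:E}:
\[
K(z,z')=\frac{\psi^*(z')\,\psi(z)}{x(z)-x(z')}\sqrt{dx(z)\,dx(z')},\qquad
\omega=\psi^*d\psi .
\]

\item[{\rm(ii)}] The form $\cV$ is closed, and for $m\ge1$
\begin{equation}\label{eq:VF}
\partial_jF^{(m)}=-(m+1)V^{(j)}_{m+1},\qquad
F^{(m)}=\frac{m+1}{m}\sum_j\lambda_jV^{(j)}_{m+1}.
\end{equation}

\item[{\rm(iii)}] There are finitely many nonzero linear forms $h_a(\lambda)$
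with integer coefficients, numbers $\nu_a\in\C$ and integers $\Omega_a$ such
that, for all $m\ge1$,
\[
F^{(m)}=\sum_a\Omega_a\frac{B_{m+2}(\nu_a)}{m(m+2)\,h_a^m},\qquad
V^{(j)}_m=\sum_a\Omega_a(\partial_jh_a)\frac{B_{m+1}(\nu_a)}{m(m+1)\,h_a^m}.
\]
Here $B_m(\nu)$ is the $m$-th Bernoulli polynomial.

\item[{\rm(iv)}] Let $X$ be a smooth projective variety, and let
$D=\bigcup D_b$ be a simple normal crossing divisor. Let
$\hbar\,d\psi=\bA\psi$ be a flat system with logarithmic poles on $D$ which is
linear in $\lambda$ and has contiguity relations. Then there are series $F_{D_b}$
with the following property. If $\iota:\PP^1\to X$ meets $D$ transversally at
smooth points and the pulled-back system satisfies {\rm(A1)} and {\rm(A2)}, then
its free energy is
\[
F=\sum_b(\deg\iota^*D_b)\,F_{D_b}.
\]

\item[{\rm(v)}] In the following two cases all $\nu_a$ are $0$. Thus $F$ is even
in $\hbar$, $F^{(2g-2)}$ equals the right-hand side of \eqref{eq:IKT}, and
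$\cV=\sum_a\Omega_a\,\mu(h_a)\,dh_a$.
\begin{itemize}
\item[$\bullet$] For the Appell--Lauricella curves {\rm(\S\ref{sec:L})},
\[
\cV=\sum_{i=1}^nd_i\,\mu(\lambda_i)\,d\lambda_i
-\sum_Id_I\,\mu(\lambda_I)\,d\lambda_I .
\]
\item[$\bullet$] For the Aomoto--Gelfand curves {\rm(\S\ref{sec:AG})},
\[
\cV=(k+1)\Bigl\{\binom{n-2}{k}\sum_{i=1}^n\mu(\lambda_i)\,d\lambda_i
-\sum_{|J|=k+1}\mu(\lambda_J)\,d\lambda_J\Bigr\}.
\]
\end{itemize}
\end{itemize}
\end{thm}

\begin{rem}
Let $G$ be the Barnes function, and put $\xi=h_a/\hbar+1-\nu_a$. The $a$-th
summand of $F$ is the part with positive powers of $\hbar$ in the asymptotic
expansion of $\Omega_a\log\bigl(G(\xi)\,\Gamma(\xi)^{\nu_a}\bigr)$.

In the cases (v) we have $\partial_jh_a\in\{0,\pm1\}$. Put
\[
\widehat F=F+\sum_a\Omega_a\Bigl(\frac{h_a^2}{2\hbar^2}-\frac1{12}\Bigr)\log h_a .
\]
The relation $G(\xi+1)=\Gamma(\xi)G(\xi)$ then shows that $V^{(j)}$ is the part of
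$\widehat F(\lambda+\hbar e_j)-\widehat F(\lambda)$ with positive powers of
$\hbar$. This is the difference form of \eqref{eq:VF}, as in \cite{IKT2}.
\end{rem}

\subsection{Proof of the main theorem}

\subsubsection{Proof of Theorem \ref{thm:main} (i)}

Write $\mathsf k(z,z')=K(z,z')/\sqrt{dx(z)\,dx(z')}$.

\begin{lem}\label{lem:reg}
Let $q\in\mathcal R$, and let $b,b'$ lie over generic points of $\PP^1$. Then
\[
\sum\mathsf k(b,z)\,\mathsf k(z,b')\qquad\text{and}\qquad
\sum\mathsf k(b,z)\,\partial_x\mathsf k(z,b'),
\]
summed over the two sheets meeting at $q$, are holomorphic in $x$ at $x(q)$.
\end{lem}

\begin{proof}
By continuity we may assume $b\ne b'$. Let $\Gamma$ be a path from $b'$ to $b$
which stays away from $q$. For $n=1,2$ put
\[
J_n\,dx_1\cdots dx_n=\sum_{g,l\ge0}\frac{\hbar^{2g-2+n+l}}{l!}
\Bigl(\nabla+\int_\Gamma\Bigr)^lW_{g,n+l}
-\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}.
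\]
By (T2), the following are holomorphic in $x$:
\begin{gather*}
J_1(z)+J_1(\bar z),\qquad J_1(z)J_1(\bar z)+J_2^\circ(z,\bar z),\\
J_2(z,z)+J_2(\bar z,\bar z)+2J_2^\circ(z,\bar z).
\end{gather*}
Here $J_2^\circ$ is $J_2$ without the subtraction. For the term $W_{0,2}$ in the
last expression, note that its sum over both sheets in both variables is
$2\,dx_1dx_2/(x_1-x_2)^2$ plus a holomorphic term. It follows that the sums of
$J_1(z)$ and of $J_1(z)^2+J_2(z,z)$ over the two sheets are holomorphic in $x$.

Take points $z_\pm$ on the sheet of $z$ with $x(z_\pm)=x\pm\varepsilon/2$. Apply
\eqref{eq:Fay} with $\Gamma_1=\Gamma$, and with $\Gamma_2$ the short path from
$z_-$ to $z_+$. We have $\nabla W_{0,2}=v\cdot\partial_w$ and
\[
\frac1{\pf(z_+,z_-)}=\frac{\sqrt{dx_+dx_-}}{\varepsilon}
\exp\frac12\int_{\Gamma_2}\int_{\Gamma_2}
\Bigl(W_{0,2}-\frac{dx_1dx_2}{(x_1-x_2)^2}\Bigr).
\]
Hence $\varepsilon\{\mathsf k(b,b')\,\mathsf k(z_+,z_-)
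-\mathsf k(b,z_-)\,\mathsf k(z_+,b')\}$ is obtained from $\mathsf k(b,b')$ by
inserting the operator
\[
1+\varepsilon J_1(z)+\tfrac12\varepsilon^2\bigl(J_1(z)^2+J_2(z,z)\bigr)
+O(\varepsilon^3)
\]
into $Z[\Gamma]$. In the same way, $\varepsilon\,\mathsf k(z_+,z_-)$ is obtained
by inserting the corresponding operator for $\Gamma=0$ into the numerator of
$Z[0]/Z[0]$.

Subtract, and sum over the two sheets. We find that the coefficients of
$\varepsilon^0$ and $\varepsilon^1$ in $\sum\mathsf k(b,z_-)\,\mathsf k(z_+,b')$
are holomorphic. The first of them is the first sum in the lemma. The second,
plus half the derivative of the first, is the second sum.
\end{proof}

Let $b_1,\dots,b_N$ be the points over a generic $x_0$. Define a column and a row
by
\[
\chi(z)=\bigl(e^{\phi(b_i)/\hbar}(x-x_0)\,\mathsf k(z,b_i)\bigr)_i,\qquad
\chi^*(z)=\bigl(e^{-\phi(b_i)/\hbar}(x_0-x)\,\mathsf k(b_i,z)\bigr)_i .
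\]
The series $e^{-\phi/\hbar}\chi$ and $e^{\phi/\hbar}\chi^*$ have the multipliers
of $u$ and $u^*$. They are holomorphic at all unramified points, including those
over $x_0$, $P$ and $\infty$. On $\mathcal R$ their leading terms are
$O(\zeta^{-1/2})$.

By Lemma \ref{lem:reg}, $\sum_{x(z)=x}\chi(z)\chi^*(z)$ is holomorphic on $\PP^1$.
It equals $1$ at $x_0$, and so it equals $1$ everywhere. Thus the $\chi(z)$ and
$\chi^*(z)$ are dual bases. Put $L=\hbar\sum_{x(z)=x}(\partial_x\chi)\chi^*$. Then
$\hbar\,\partial_x\chi=L\chi$ and $\hbar\,\partial_x\chi^*=-\chi^*L$. By
Lemma \ref{lem:reg}, $L$ is holomorphic at each branch point $x(q)$. So is the
projector $\widetilde\Pi_q=\chi\chi^*(z)+\chi\chi^*(\bar z)$.

Now consider
\[
H(x)=\sum_{x(z)=x}\psi(z)\chi^*(z).
\]
By Lemma \ref{lem:closed} and Definition \ref{def:char}, each summand is
single-valued and meromorphic on $\Sigma$. By Lemma \ref{lem:local}, it is
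holomorphic outside $\mathcal R$.

For $q\in\mathcal R$, let $H_q$ be the sum over the two sheets at $q$. It maps the
image of $\widetilde\Pi_q$ to the image of $\Pi_q$, and it satisfies
$\hbar H_q'=AH_q-H_qL$. Its inverse on these images is
$\chi\psi^*(z)+\chi\psi^*(\bar z)$. The leading terms of $H_q$ and of this inverse
are $O(\zeta^{-1})$ and even in $\zeta$, so they are holomorphic. Apply
Lemma \ref{lem:inter} in holomorphic frames of the two images. It shows that
$H_q$ is holomorphic.

Thus $H$ is holomorphic on $\PP^1$, and therefore constant. We have $\psi=H\chi$
and $\psi^*=\chi^*H^{-1}$. Hence
\[
\psi^*(b_i)\psi(z)=\chi^*(b_i)\chi(z)=(x(z)-x_0)\,\mathsf k(z,b_i).
\]
Since $x_0$ is arbitrary, this is the first formula of (i). Its derivative at
$z=b_i$ is the second.\qed

\subsubsection{Proof of Theorem \ref{thm:main} (ii)}

We first compute the variation of $Z[0]$. By \eqref{eq:gamma}, (T3) and the heat
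equation for $\theta$,
\[
\hbar\,\partial_j\cW_0=\int_{\gamma_j}\Bigl(\cW_1-\hbar W_{1,1}
-\frac\hbar2\nabla^2W_{0,3}\Bigr),\qquad
\partial_j\theta=\frac12\Bigl(\int_{\gamma_j}\nabla^2W_{0,3}\Bigr)\theta .
\]
Here we used that the characteristic is constant. Since $\int_{\gamma_j}v=0$,
comparison with \eqref{eq:omega} gives
\begin{equation}\label{eq:var}
\hbar\,\partial_j\log Z[0]+\hbar\int_{\gamma_j}W_{1,1}
=\int_{\gamma_j}\Bigl(\omega-\frac\eta\hbar\Bigr).
\end{equation}

Next we show that the integrand on the right is exact. Put
$\vartheta=-\hbar\,\partial_\hbar$. Since $A$ does not depend on $\hbar$, applying
$\vartheta$ to $d\psi=\hbar^{-1}A\psi\,dx$ gives
$d(\vartheta\psi)=\hbar^{-1}A(\vartheta\psi+\psi)\,dx$. Hence
$d(\psi^*\vartheta\psi)=\psi^*d\psi$, which equals $\omega$ by (i). As
$\psi^*\vartheta\psi=\phi/\hbar+u^*\vartheta u$, we obtain
\[
\omega-\eta/\hbar=d(u^*\vartheta u).
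\]
The function $u^*\vartheta u$ is single-valued by Lemma \ref{lem:closed}.

Fix $p$ and $\ell$. The $u(\beta_i)$ form a basis of $\ker(R_p-\ell)$, a space
which does not depend on $\hbar$. The $u^*(\beta_i)$ restrict to the dual basis. So
$\sum_iu^*(\beta_i)\,\vartheta u(\beta_i)=\vartheta V_{p,\ell}$. By
\eqref{eq:gamma}, the right-hand side of \eqref{eq:var} is therefore
$\vartheta V^{(j)}$.

The coefficient of $\hbar^{m+1}$ gives the first formula in \eqref{eq:VF}. The
second follows from Euler's identity, because $F^{(m)}$ is homogeneous of degree
$-m$ by (T1).

It remains to see that the coefficient of $\hbar$ in $\cV$ is closed. By
\eqref{eq:var}, $-V_1^{(j)}=\partial_j\log\theta(0)+\int_{\gamma_j}W_{1,1}$. By
(T3), $\partial_i\int_{\gamma_j}W_{1,1}=\int_{\gamma_i}\int_{\gamma_j}W_{1,2}$,
which is symmetric in $i$ and $j$.\qed

\subsubsection{Proof of Theorem \ref{thm:main} (iii)}

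Regard $\C(s)$ as a subfield of the field $\mathbb F$ of Laurent series in $\hbar$
with coefficients meromorphic in $\lambda$. Let $\beta$ lie over $p$, and put
$\ell=\ell_\beta$. Write $\phi=\ell\log(x-p)+\phi_\beta+O(x-p)$. By
Lemma \ref{lem:local},
\[
\psi=e^{\phi_\beta/\hbar}(x-p)^{\ell(s)}\sum_{i\ge0}w_i\,(x-p)^i,\qquad
w_i\in\mathbb F^N,\quad w_0=u(\beta).
\]
For $i\ge1$ the matrix $\ell(s)+i-R_p(s)$ is invertible over $\C(s)$. So the
Frobenius recursion expresses $w_i$ as the image of $w_0$ under a matrix over
$\C(s)$, which depends only on $p$, $\ell$ and $i$. Compare the coefficients of
$(x-p)^{\ell(s+e_j)}$ in \eqref{eq:contig}. We get
\begin{equation}\label{eq:ubeta}
e^{\Delta_j\phi_\beta/\hbar}\,u(\beta;\lambda+\hbar e_j)
=\kappa_j\,T_j^{p,\ell}(s)\,u(\beta;\lambda),
\end{equation}
where $T_j^{p,\ell}$ is a matrix over $\C(s)$. The factor $\kappa_j$ is the same
for all $\beta$, because $\Sigma$ is connected.

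Since $\ell$ is a linear form, the top exterior power of $\ker(R_p-\ell)$ has a
generator $\mathbf e_{p,\ell}$ whose entries are rational and homogeneous of
degree $0$ in $\lambda$. In particular they lie in $\C(s)$. Write
\[
u(\beta_1)\wedge\dots\wedge u(\beta_d)
=\exp\bigl(c_{p,\ell}(\lambda)+V_{p,\ell}\bigr)\,\mathbf e_{p,\ell},
\]
and put $X_{p,\ell}=\hbar^{-1}\sum_i\phi_{\beta_i}+c_{p,\ell}+V_{p,\ell}$. The
exterior product of the equations \eqref{eq:ubeta} gives
$\exp\Delta_jX_{p,\ell}\in\kappa_j^{\,d}\,\C(s)^\times$.

In the combination $X^{(i)}=\sum_{p,\ell}(\partial_i\ell)X_{p,\ell}$ the powers of
$\kappa_j$ cancel, because $\sum_\beta\ell_\beta=0$. Hence
\[
\exp\Delta_jX^{(i)}\in\C(s)^\times\qquad\text{for all }i,j.
\]
The part of $X^{(i)}$ with positive powers of $\hbar$ is $V^{(i)}$. So
Proposition \ref{prop:OS} applies to each $V^{(i)}$. Since $\cV$ is closed by (ii),
Proposition \ref{prop:closed} gives
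$\cV=\sum_a\Omega_a\,\sigma(h_a,\nu_a)\,dh_a$, with $\sigma$ as in
\eqref{eq:sigma}. This is the formula for $V^{(j)}_m$. Substituting it into
\eqref{eq:VF} gives the formula for $F^{(m)}$.\qed

\subsubsection{Proof of Theorem \ref{thm:main} (iv)}

We may assume that at least one such $\iota$ exists. Consider the open subset of
$X\setminus D$ on which the eigen-covectors are distinct. By (A1) for $\iota$, it
is nonempty, and the $N$-sheeted spectral cover over it is connected.
Lemma \ref{lem:proj} gives a WKB solution in all variables on this cover. The
proof of Lemma \ref{lem:closed} applies without change, and shows that the
multipliers of its amplitude $u$ do not depend on $\hbar$. We use this one
solution to normalize $\psi$ for every $\iota$.

The residue $R$ of $\bA$ along $D_b$ is a constant matrix. Let $\ell$ be an
eigenvalue of $R$. Near a point of $D_b$ which is smooth on $D$, let $\Pi$ be the
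projector of Lemma \ref{lem:proj} for the eigen-covectors with residue $\ell$. On
$D_b$ it commutes with $R$. So it equals there the constant projector onto the
generalized eigenspace $U_\ell$ of $R$.

The system induces a flat logarithmic connection on the top exterior power of the
image of $\Pi$. Its connection form is $\hbar^{-1}\tr(\Pi_0\bA)$ plus a holomorphic
series. Hence the exterior product $\mathbf u$ of the amplitudes on the
corresponding sheets is holomorphic across $D_b$. It satisfies
\[
\hbar\,d\mathbf u=\bigl(\bA-\tr(\Pi_0\bA)\bigr)\mathbf u .
\]
On $D_b$, the vector $\mathbf u$ lies in $\bigwedge^{\rm top}U_\ell$. The components
of $\bA$ tangent to $D_b$ commute with $R$, so they act on this line by their
traces on $U_\ell$. Therefore $\mathbf u$ is locally constant along $D_b$.

The part of $D_b$ which is smooth on $D$ is connected. So $V_{p,\ell}$ is the same
series $V_{D_b,\ell}$ for all $\iota$ and all $p\in\iota^{-1}(D_b)$. Thus
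$\cV=\sum_b(\deg\iota^*D_b)\sum_\ell V_{D_b,\ell}\,d\ell$, and \eqref{eq:VF} gives
the claim.\qed

\subsubsection{Proof of Theorem \ref{thm:main} (v)}

By \eqref{eq:VF} it is enough to compute $\cV$.

\smallskip
\emph{Appell--Lauricella curves.} For a weighted configuration of points, write
the determinant of the amplitudes as $e^{U}$ times its leading term. By (E2), $U$
depends only on the weights. By \S\ref{sec:L}, under a degeneration $U$ is the sum
of the corresponding series for the components. Degenerate to a curve whose
components each have three special points. By (E3), and since the two sides of a
node have opposite weights, $U=\sum_i\mu(\lambda_i)$.

Apply this to each component $Y$ of each curve $\iota(p)$. We get
\[
\cV=\sum_{p\in P}\ \sum_{Y\subset\iota(p)}d\ell_Y
\sum_{\text{special points of }Y}\mu(\text{weight}).
\]
We collect the terms belonging to nodes and to marked points.

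Let a node join $Y$ to $Y'$, where $Y'$ is further from $t_n$. Let $I$ be the set of
marked points on the side of $Y'$. By \eqref{eq:ellY},
$\ell_{Y'}-\ell_Y=(o_{Y'}-o_Y)\lambda_I$. The integer $o_{Y'}-o_Y$ is the
intersection multiplicity at $p$ of $\iota$ with the boundary divisor of $I$. So
the nodes contribute $-\sum_Id_I\,\mu(\lambda_I)\,d\lambda_I$.

Let $Y_p$ be the component of $\iota(p)$ which carries the marked point $i<n$. By
\eqref{eq:ellY},
\[
\ell_{Y_p}=o_{Y_p}\lambda_i+\sum_{j\ne i,n}\lambda_j\ord_p(t_i-t_j).
\]
The second term sums to zero over $p$. Also $\sum_po_{Y_p}=d_i$, because
$dt=(x-p)^{o_{Y_p}}d\hat t$ is a rational section of the $i$-th cotangent line
bundle. For $i=n$ we have $\ell_{Y_p}=-o_{Y_p}\lambda_n$, and the section $d(1/t)$
gives $-\sum_po_{Y_p}=d_n$. So the marked points contribute
$\sum_id_i\,\mu(\lambda_i)\,d\lambda_i$.

\smallskip
\emph{Aomoto--Gelfand curves.} At a zero $p$ of $[J]$, only $\beta_p$ has a
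nonzero exponent. On the exceptional $\PP^k$, each form $\bigwedge_{i\in I}\alpha_i$
restricts to a constant multiple of the unique logarithmic $k$-form. So (E3) gives
$V_{p,\lambda_J}=\sum_{j\in J}\mu(\lambda_j)-\mu(\lambda_J)$. Hence
\[
\cV=(k+1)\sum_J\Bigl(\sum_{j\in J}\mu(\lambda_j)-\mu(\lambda_J)\Bigr)d\lambda_J .
\]
Finally,
$\sum_{J\ni j}\lambda_J=\bigl\{\binom{n-1}{k}-\binom{n-2}{k-1}\bigr\}\lambda_j
=\binom{n-2}{k}\lambda_j$.\qed

\section{Conclusion}

The Bernoulli formulas of \cite{IKT2} need neither rigidity nor genus $0$. The
contiguity relations remove the Voros coefficients of closed cycles and fix the
theta characteristic. The free energy is then determined at the singular points.

Three questions are left open.
\begin{itemize}
\item The Knizhnik--Zamolodchikov, Dunkl and Casimir connections are periodic
pencils \cite{EV}. Theorem \ref{thm:main} applies to their Fuchsian restrictions
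to rational curves whenever (A1) and (A2) hold. We have verified these conditions
only for the two families above.
\item We have not treated irregular singular points, or families which are not
linear in their parameters.
\item In genus $0$ the integers $\Omega_a$ of \cite{IKT2} count degenerate Stokes
graphs \cite{IK}. We do not know whether the integers $d_i$ and $-d_I$ of
Theorem \ref{thm:intro} have such a meaning.
\end{itemize}

\appendix

\section{Local analysis of WKB solutions}\label{app:A}

\subsection{Proof of Lemma \ref{lem:proj}}

Choose a local frame of commuting logarithmic vector fields
$\xi_1,\xi_2,\dots$ such that the eigenvalues of $\bA(\xi_1)$ separate the two
groups. Formal block diagonalization in the direction $\xi_1$ \cite{Wa} gives a
holomorphic idempotent $\Pi$ with $\hbar\,\xi_1\Pi=[\bA(\xi_1),\Pi]$. It is unique,
because $\Pi^2=\Pi$ determines the diagonal blocks of $\Pi_m$, and
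$\xi_1\Pi_{m-1}=[\bA(\xi_1),\Pi_m]$ determines the off-diagonal blocks.

Put $C=\hbar\,\xi_i\Pi-[\bA(\xi_i),\Pi]$. Then $C=C\Pi+\Pi C$, and flatness gives
$\hbar\,\xi_1C=[\bA(\xi_1),C]$. A lowest nonzero term of $C$ would be off-diagonal
and would commute with $\bA(\xi_1)$. This is impossible, so $C=0$.\qed

\subsection{Proof of Lemma \ref{lem:local}}

(a) Choose a constant vector $c$ with $M_0(q)c\ne0$. By (A2), $w=Mc$ is
holomorphic. We have $Aw\,dx-\hbar\,dw=\varpi\,w$, where $\varpi=\eta+O(\hbar)$ is a
scalar $1$-form. It is holomorphic unless $q$ lies over some $p\in P$.

In that case $\varpi$ has at most a simple pole, and
$R_pw(q)=(\Res\varpi)\,w(q)$. Since $R_p$ does not depend on $\hbar$, we get
$\Res\varpi=\ell_q$. So $(\varpi-\eta)/\hbar$ is holomorphic in all cases.

Now $\psi$ is a constant multiple of $e^{\int\varpi/\hbar}w$. Hence $u$ is
holomorphic with $u_0(q)\ne0$, and $u(q)$ is an eigenvector as claimed. The row
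$u^*$ is holomorphic because $uu^*=M$.

(b) In a holomorphic frame of the image of $\Pi_q$, the system becomes a
$2\times2$ system with a holomorphic matrix $C=C_0+\hbar C_1+\cdots$. Write
$y=y_+(x)+\zeta y_-(x)$. By (A1), $y_-\ne0$ at $x(q)$. The matrix
$\mathsf J=(C_0-y_+)/y_-$ is traceless, and its determinant $-\zeta^2$ has a simple
zero in $x$. So it has a cyclic vector, and we may choose the frame so that
\begin{equation}\label{eq:J}
\mathsf J=\begin{pmatrix}0&1\\ \zeta^2&0\end{pmatrix}.
\end{equation}
Then $u_0=\rho\,(1,\zeta)^{\mathsf T}$ and $u_0^*=(2\zeta\rho)^{-1}(\zeta,1)$ for a
scalar function $\rho$. The transport equation is $u_0^*\,du_0=u_0^*C_1u_0\,dx$. It
says that $d\log\rho+d\zeta/(2\zeta)$ is holomorphic. So $\zeta^{1/2}\rho$ is
holomorphic and nonzero.\qed

\subsection{Intertwiners at a simple turning point}

\begin{lem}\label{lem:inter}
Let $C$ and $\widetilde C$ be holomorphic $2\times2$ series near $x(q)$, with $C_0$
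as above. Let $H=\sum\hbar^mH_m$ be meromorphic, with
$\hbar H'=CH-H\widetilde C$. If $H_0$ and $H_0^{-1}$ are holomorphic, then $H$ is
holomorphic.
\end{lem}

\begin{proof}
Suppose that $H_0,\dots,H_{m-1}$ are holomorphic, where $m\ge1$. After a
holomorphic gauge transformation of $\widetilde C$, we may assume
$H=1+\hbar^mH_m+\cdots$. Then $C-\widetilde C=\hbar^m(D_0+\hbar D_1+\cdots)$ with
holomorphic $D_i$, and
\begin{align}
0&=[C_0,H_m]+D_0,\label{eq:A1}\\
H_m'&=[C_0,H_{m+1}]+[C_1,H_m]+D_1+\delta_{m,1}H_1D_0.\label{eq:A2}
\end{align}
By \eqref{eq:A1}, $[\mathsf J,H_m]$ is holomorphic and
$\tr D_0=\tr\mathsf JD_0=0$. Since $\mathsf J$ has a cyclic vector,
$H_m\equiv f_1+f_2\mathsf J$ modulo holomorphic matrices, for some meromorphic
functions $f_1,f_2$.

Multiply \eqref{eq:A2} by $1$ and by $\mathsf J$, and take traces. Both right-hand
sides are holomorphic. By \eqref{eq:J}, it follows that $2f_1'$ and
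$2(x-x(q))f_2'+f_2$ are holomorphic. So $f_1$ has no pole. A pole of $f_2$ of order
$d\ge1$ would survive in the second expression, with the factor $1-2d\ne0$. Hence
$H_m$ is holomorphic.
\end{proof}

\section{Bernoulli polynomials and difference equations}\label{app:B}

\subsection{Stirling series}

The Bernoulli polynomials are defined by
$we^{\nu w}/(e^w-1)=\sum_mB_m(\nu)w^m/m!$, and $B_m=B_m(0)$. Put
\begin{equation}\label{eq:sigma}
\sigma(h,\nu)=\sum_{m\ge1}\frac{B_{m+1}(\nu)}{m(m+1)}\Bigl(\frac\hbar h\Bigr)^m .
\end{equation}
With $\xi=h/\hbar$, this is the Stirling expansion of
\begin{equation}\label{eq:stirling}
\log\Gamma(\xi+1-\nu)-(\xi+\tfrac12-\nu)\log\xi+\xi-\tfrac12\log2\pi .
\end{equation}
We have $\sigma(h,0)=\sigma(h,1)=\mu(h)$, and
\begin{equation}\label{eq:sigmarel}
\sigma(-h,1-\nu)=-\sigma(h,\nu),\qquad
\sigma(h,\nu)-\sigma(h,\nu+1)=\log(1-\nu\hbar/h).
\end{equation}

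\subsection{Solutions of difference equations}

In this subsection $X=\sum_{m\ge-1}\hbar^mX_m(\lambda)$ has holomorphic coefficients
on a ball. The letter $h$ denotes a linear form with coprime integer coefficients.
For $R\in\C(s)^\times$, we write $R^{\rm top}$ for the quotient of the top degree
parts of its numerator and denominator.

\begin{lem}\label{lem:const}
If every $\Delta_jX$ is independent of $\lambda$ and $\hbar$, then $X_{-1}$ is
affine and $X_m$ is constant for $m\ge0$.
\end{lem}

\begin{proof}
The coefficient of $\hbar^{m+1}$ in $\Delta_jX$ is
$\partial_jX_m+\frac12\partial_j^2X_{m-1}+\cdots$. Use induction on $m$.
\end{proof}

\begin{prop}\label{prop:OS}
Suppose that $\exp\Delta_jX\in\C(s)^\times$ for all $j$, and that $X_m$ is
homogeneous of degree $-m$ for $m\ge1$. Then
\begin{equation}\label{eq:OS}
\sum_{m\ge1}\hbar^mX_m=\log\frac{R(s)}{R^{\rm top}(s)}
+\sum_an_a\,\sigma(h_a,\nu_a)
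\end{equation}
for some $R\in\C(s)^\times$ and finitely many $h_a$, $\nu_a\in\C$ and $n_a\in\Z$.
\end{prop}

\begin{proof}
The functions $\rho_j=\exp\Delta_jX$ satisfy
$\rho_i(s+e_j)\rho_j(s)=\rho_j(s+e_i)\rho_i(s)$. The Ore--Sato theorem (see
\cite[\S1.1]{LS}) states that such rational functions are of the form
$\rho_j=T(s+e_j)/T(s)$, where
\[
T(s)=e^{c\cdot s}R(s)\prod_a\Gamma(h_a(s)+1-\nu_a)^{n_a}.
\]
Each $\rho_j(\lambda/\hbar)$ has a finite nonzero limit as $\hbar\to0$. Hence
$\sum_an_ah_a=0$. So the terms with $\log\hbar$ in the Stirling expansion of
$\log T(\lambda/\hbar)$ do not depend on $\lambda$. Let $\widetilde X$ be this
expansion with those terms omitted.

Then $\Delta_j(X-\widetilde X)\in2\pi i\Z$. By Lemma \ref{lem:const} and
homogeneity, $X_m=\widetilde X_m$ for $m\ge1$.
\end{proof}

\begin{prop}\label{prop:closed}
Suppose that each $V^{(j)}$ has the form \eqref{eq:OS}, and that
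$\cV=\sum_jV^{(j)}d\lambda_j$ is closed. Then
$\cV=\sum_a\Omega_a\,\sigma(h_a,\nu_a)\,dh_a$, a finite sum with $\Omega_a\in\Z$.
\end{prop}

\begin{proof}
Use the variables $s$. Factor the rational functions $R/R^{\rm top}$ belonging to
the various $j$. Up to an additive constant in each $V^{(j)}$, we can then write
\[
\sum_jV^{(j)}ds_j=\sum_Q(\log Q)\,\mathbf n_Q
+\sum_{h,\nu}\sigma(h,\nu)\,\mathbf n_{h,\nu}.
\]
Here the $Q$ are non-proportional irreducible polynomials, and $\mathbf n_Q$,
$\mathbf n_{h,\nu}$ are integer combinations of the $ds_j$. Choose $e\in\Z^r$ at
which no $h$ and no $Q^{\rm top}$ vanishes. By \eqref{eq:sigmarel} we may assume
$h(e)>0$ for all $h$. Then distinct forms $h$ are not proportional.

Replace each $\sigma$ by the function \eqref{eq:stirling}. Let $\Xi$ be the exterior
derivative of the resulting $1$-form, defined far out in a narrow cone around $e$.
Its asymptotic expansion is zero, because $\cV$ is closed. The coefficients of
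$\Xi(s+e)-\Xi(s)$ are combinations of rational functions and of the
$\log(h(s+e)/h(s))$. So this difference equals the sum of its expansion, which is
zero. Also $\Xi(s+ne)\to0$ as $n\to\infty$. Hence $\Xi=0$.

Now $\Xi$ is the sum of a meromorphic form on $\C^r$ and of constant $2$-forms
multiplied by the $\log h$. Continuation around $h=0$ shows that these constant
$2$-forms vanish. So the meromorphic form vanishes too, and we may take its
residues.

Suppose that $Q$ is not proportional to any $h-\nu$, where $h$ is any linear form
with coprime integer coefficients. The residue along $Q=0$ shows that
$\mathbf n_Q$ vanishes on this hypersurface. If $\mathbf n_Q\ne0$, the hypersurface
would be a level set of an integer linear form. Thus $\mathbf n_Q=0$. It follows
that each $R/R^{\rm top}$ is a product of factors $(1-\nu/h(s))^{\pm1}$. By
\eqref{eq:sigmarel} we can absorb these into the terms $\sigma$, and so assume that
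there are no $Q$ at all.

The function $(\Gamma'/\Gamma)(\xi+1-\nu)$ has residue $-1$ at
$\xi=\nu-1,\nu-2,\dots$. Put
\[
\mathbf m_h(b)=\sum_{\nu\in b+\Z_{>0}}\mathbf n_{h,\nu}.
\]
For $b\ne0$, the residue along $h=b$ shows that $\mathbf m_h(b)$ is a multiple of
$dh$. So $\mathbf n_{h,\nu}=\mathbf m_h(\nu-1)-\mathbf m_h(\nu)$ is a multiple of $dh$
for $\nu\ne0,1$. So is
$\mathbf n_{h,0}+\mathbf n_{h,1}=\mathbf m_h(-1)-\mathbf m_h(1)$, and only this sum
matters, since $\sigma(h,0)=\sigma(h,1)$. These multiples are integers, because the
coefficients of $h$ are coprime.
\end{proof}

\end{document}
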